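\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\stat}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\proof}{\smallskip\noindent{\it Proof.}\ }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{Classification of Booms and Crashes\\ in Many--Point Self--Similar Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The three--point classification of market crises due to Gluzman and Yukalov is extended to time series of any length. With $n+1$ points there are exactly $2^{2n-1}$ market types. We ask which types fix the direction of the self--similar forecast. The answer is found for all monotonic markets, for all four--point markets and, at large $n$, for all types except a fraction smaller than any power of $1/n$. At large $n$ it is a simple rule of signs, and the forced move is always a reversal. The number of types that force a boom or a crash is asymptotically $\frac34\binom{2n}{n}$.
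\end{abstract}

\section{Introduction}

A market close to a boom or a crash is often compared with a physical system close to a critical point. The comparison suggests that a few qualitative features of the recent history, rather than its numerical details, should decide what comes next. Gluzman and Yukalov made this idea concrete in their self--similar analysis [1,2]. A polynomial is drawn through the observed prices, its coefficients are read as competing trends, and the polynomial is resummed into a nested exponential. For three observed prices, Ref.~[1] distinguishes eight market types by the signs of the trends and of the price changes, and discusses the forecast for each. It leaves open what happens with more points.

Longer data bases have since been used in individual forecasts and in weighted ensembles of scenarios [3,4]. Classification, however, has stayed at the second order. Andersen, Gluzman, and Sornette [5] classified the patterns generated by a regression parabola, and named the restriction to second order as a limitation. The classification of finite--time singularities by Gluzman and Sornette [6] also rests on a quadratic polynomial. We know of no classification of higher order.

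Call a type {\it decisive} if the forecast moves in the same direction for all data of that type. Our results are the following.

(i) With $n+1$ prices there are $2^{2n-1}$ types. Each has a {\it reserve} $r\geq0$, the number of sign changes of the trends that are not used up by turns of the price.

(ii) The decisive types are found exactly for upward and downward bound markets of any length, and for all three-- and four--point markets. Two of the three--point verdicts of Ref.~[1] turn out to fail for large price moves.

(iii) The main result, Theorem 5, concerns large $n$. Let the history end with exactly $L$ moves in one direction. Apart from a negligible set of types, a type is decisive if and only if $L\geq r+2$ and the first two trends do not both point in the direction of these moves. The forecast is then a bubble burst, which takes back essentially the whole last run. The number of decisive types is
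$$
\frac{3n-1}{4n-2}\binom{2n}{n},
$$
with a relative error smaller than any power of $1/n$.

Result (i) is an instance of the known description of sign vectors in totally positive systems [7,8], and we include a short proof. The new results are (ii) and (iii).

\section{Scheme of Analysis}

\subsection{Forecast}

Let $a_0,\ldots,a_n>0$, with $n\geq2$, be the prices at $t=0,\ldots,n$. Define the trends $A_k$, the increments $X_j$, and the total change $S$ by
$$
p(t)=\sum_{k=0}^nA_kt^k,\qquad p(j)=a_j,\qquad X_j=a_j-a_{j-1},\qquad S=a_n-a_0 .
$$
We consider data with all $A_k$ and $X_j$ nonzero. The self--similar approximant of Ref.~[1] at time $n+1$ is $f(\tau)=a_0E_1$, where
\begin{equation}
E_k=\exp(x_kE_{k+1}),\qquad x_k=(n+1)\frac{A_k}{A_{k-1}},\qquad E_{n+1}=\tau\geq0 .
\end{equation}
If $x_n\leq1/e$, the effective time $\tau^*$ is the least root of $\tau=\exp(x_n\tau)$, and then $E_n=\tau^*\leq e$. Otherwise $\tau^*=0$ and $E_n=1$ [1,3]. The forecast is $f^*=f(\tau^*)$.

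Reference [1] also uses the average of $f(0)$ and $f(1)$, and chooses between the candidates by their stability multipliers. By continuity, every weighted mean of $f(0)$, $f(1)$, and $f^*$ equals $f(\tau)$ for some $\tau\in[0,e]$. Theorem 5 holds for all such $\tau$ at once, so it does not depend on this choice. Theorems 2--4 refer to $f^*$.

Since $E_2$ does not depend on $a_0$, Eq.~(1) gives
\begin{equation}
\sgn(f-a_0)=\sgn A_1,\qquad f-a_0>(n+1)A_1E_2=\lim_{a_0\to\infty}(f-a_0).
\end{equation}
Here and below, $a_0$ is varied at fixed $A_1,\ldots,A_n$.

\subsection{Market Types}

The {\it type} of a market is the pair of sign sequences
$$
\sigma_k=\sgn A_k,\qquad \varepsilon_j=\sgn X_j\qquad (k,j=1,\ldots,n).
$$
For $n=2$ these are the eight types of Ref.~[1]. We speak of a {\it boom type} if $f^*>a_n$ for all its data, and of a {\it crash type} if $f^*<a_n$ for all its data. These are the decisive types. A type is {\it undecided} if both inequalities occur.

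Let $V$ denote the number of sign changes in a sequence, zeros being omitted. A {\it run} is a maximal block of equal signs. We write $\ell$ for the length of the first run of $\sigma$, and $L$ for the length of the last run of $\varepsilon$. The reserve is
\begin{equation}
r=V(\sigma_1,\ldots,\sigma_n)-V(\sigma_1,\varepsilon_1,\ldots,\varepsilon_n).
\end{equation}
We use Descartes' rule in the following form [9]. Multiplying a nonzero real polynomial by $t-\zeta$, with $\zeta>0$, raises the number of sign changes of its coefficients by at least one. In particular, this number bounds the number of positive roots, counted with multiplicity.

\stat{Theorem 1}{\it A pair $(\sigma,\varepsilon)$ is a type if and only if $r\geq0$. There are $2\binom{2n-1}{n+r}$ types of reserve $r$, and $2^{2n-1}$ types in all.}

\proof The derivative $p'$ has sign $\sigma_1$ at $t=0$, and sign $\varepsilon_j$ somewhere in $(j-1,j)$. Descartes' rule gives $r\geq0$. The number of pairs with a given $r$ is
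$$
2\sum_s\binom{n-1}{s+r}\binom ns=2\binom{2n-1}{n+r},
$$
and the sum over $r\geq0$ is $2^{2n-1}$.

Regard the $A_k$ and $X_j$ as $2n$ linear forms in $(A_1,\ldots,A_n)$. Any $n$ of them are independent. Indeed, if $n$ of them vanish, then for some $m$ the polynomial $p'$ has at most $m$ terms and at least $m$ positive roots, so $p'=0$. By Schl\"afli's formula [10], $N$ hyperplanes through the origin of $\mathbb R^n$ in general position cut out $2\sum_{i<n}\binom{N-1}{i}$ regions. For $N=2n$ this is $2^{2n-1}$. Hence every pair with $r\geq0$ occurs. A large $a_0$ makes the prices positive. \qed

\subsection{Edges}

To each type belongs the pointed cone
$$
C=\{(A_1,\ldots,A_n):\ \sigma_kA_k\geq0,\ \varepsilon_jX_j\geq0\ \text{ for all }k,j\}.
$$
Every vector of $C$ is a sum of vectors on its extreme rays, which we call {\it edges}. By the independence just proved, the edges are the vectors of $C$ at which exactly $n-1$ forms vanish. Thus, for an edge, the sets
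$$
K=\{k\geq1:A_k\neq0\},\qquad Z=\{j:X_j=0\}
$$
have sizes $m+1$ and $m$ for some $m$. Conversely, any $K$ and $Z$ of such sizes determine a vector up to a factor.

For this vector, $p'$ has a root $\zeta_j\in(j-1,j)$ for each $j\in Z$. By Descartes' rule these roots are simple, there are no other positive roots, and the $A_k$ alternate in sign along $K$. Consequently,
\begin{equation}
\sgn X_j=(-1)^{|Z\cap[1,j]|}\,\sgn A_{\min K}\qquad(j\notin Z).
\end{equation}
Near an edge, the $n-1$ vanishing forms can be given arbitrary small values, while the other forms keep their signs.

\stat{Lemma 1}{\it Let $\ell<n$. Suppose that $C$ has an edge with $K\cap[2,\ell]=\emptyset$ and $|S|>4(n+1)|A_1|$. Then the type contains data for which $f(\tau)-a_n$ has the sign opposite to this $S$, for all $\tau\in[0,e]$.}

\proof Move off the edge by putting $A_k=\sigma_1\delta^k$ for $k\leq\ell$, $k\notin K$, and giving the other vanishing forms the values $\pm\delta$ required by the type. Since $x_{\ell+1}<0$, we have $E_{\ell+1}\leq1$. Also $x_2,\ldots,x_\ell\to0$ as $\delta\to0$. So $E_2\leq2$ for small $\delta$, and for large $a_0$ we obtain $|f-a_0|\leq4(n+1)|A_1|<|a_n-a_0|$. \qed

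\section{Upward Bound Markets}

Here $a_0<a_1<\cdots<a_n$.

\stat{Theorem 2}{\it An upward bound type with $\sigma_1=-$ is a crash type. The boom types are $\sigma=(+,\ldots,+,-)$ and, if $n\geq4$, also $\sigma=(+,\ldots,+,-,-)$. All other upward bound types are undecided.}

\medskip
The three cases are proved in turn.

\subsection{Bull--Turned--to--Bear Markets ($\sigma_1=-$)}

By Eq.~(2), $f^*<a_0<a_n$.

\subsection{Balanced Bull Markets (One or Two Final Bearish Trends)}

The argument here does not use $\varepsilon$. Put $\theta=n/(n+1)$ and define $H_{n+1}=1$, $H_k=1+\theta x_kH_{k+1}$, so that $a_n=a_0H_1$. Since $x_1>0$ and $E_1>1+x_1E_2$, it suffices to prove $E_2\geq\theta H_2$.

Let $g(c)=ce^{1-c}$. For $c>0$ and all real $H$ we have $e^{c(H-1)}\geq g(c)H$. Therefore
\begin{equation}
x_k>0,\quad E_{k+1}\geq c\theta H_{k+1}\quad\Longrightarrow\quad E_k\geq g(c)H_k .
\end{equation}
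Because $E_k>0$, a positive constant in such a lower bound may always be decreased.

(i) Let $\sigma=(+,\ldots,+,-)$. Then $x_n<0$ and $E_n>e^{x_n}$. For real $x$,
$$
e^x-\theta^2x\geq\theta^2(1-2\ln\theta)\geq\theta^2(3-2\theta)\geq\theta .
$$
Thus $E_n\geq\theta H_n$. Applying (5) with $c=1$ carries this bound down to $k=2$.

(ii) Let $\sigma=(+,\ldots,+,-,-)$ and $n\geq4$. Now $x_n>0>x_{n-1}$. Put $\kappa=E_n/(\theta H_n)$. If $x_n\leq1/e$, then $E_n\leq e^{ex_n}$. Since $e^{ex}/(1+\theta x)$ increases for $x\geq0$,
$$
\kappa\leq\frac{e}{\theta(1+\theta/e)}<2.65 .
$$
If $x_n>1/e$, then $\kappa\leq1/\theta<2.65$. As $H_{n-1}<1$ and $g(2.65)>1/2$, it follows that
$$
E_{n-1}=e^{\kappa(H_{n-1}-1)}\geq\tfrac12H_{n-1}.
$$
Now $g(1/2)>4/5$ and $g(1-\delta)\geq1-\delta^2$ for $0<\delta<1$. Repeated use of (5) gives $E_2\geq(1-5^{3-n})H_2$. This is enough, because $1-5^{3-n}\geq\theta$ for $n\geq4$.

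\subsection{Remaining Bull Markets ($\sigma_1=+$)}

A rise is always possible, since $f^*\to\infty$ as $a_0\to0$. It remains to exhibit a fall.

(i) If all trends are positive, let $A_n\to\infty$. Eventually $\tau^*=0$ and $f^*$ is constant, while $a_n\to\infty$.

(ii) If $V(\sigma)\geq2$, apply Lemma 1 to the edge $p-a_0=t^k$, with $k$ in the third run of $\sigma$.

(iii) If $V(\sigma)=1$ and $\ell\leq n-3$, take $a_0=A_\ell=1$, $A_{\ell+1}=-\gamma$, and all other trends of modulus $\delta$. Let $\gamma\to0$ at a small fixed $\delta$. Since $E_{\ell+3}\geq1$,
$$
x_{\ell+1}E_{\ell+2}\leq-(n+1)\gamma\,e^{(n+1)\delta/\gamma}\to-\infty .
$$
Hence $E_{\ell+1}\to0$ and $E_\ell\to1$. If $\ell\geq2$, the limit of $E_2$ is independent of $\delta$. In all cases $f^*$ tends to $1+O(\delta)$, while $a_n$ tends to $1+n^\ell+O(\delta)$.

(iv) Only $n=3$, $\sigma=(+,-,-)$ is left. Take $(A_1,A_2,A_3)=(1,-0.1,-0.009)$. The increments are $0.891$, $0.637$, and $0.329$, so $S=1.857$. Since $\frac12\ln2<x_3=0.36<1/e$, we have $\tau^*>2$. Thus $4E_2<4e^{-0.8}<1.8$, and Eq.~(2) gives a fall for large $a_0$. \qed

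\section{Downward Bound Markets}

Here $a_0>a_1>\cdots>a_n$. This case is not the mirror image of the previous one, because the forecast is always positive.

\stat{Theorem 3}{\it A downward bound type is a boom type if $\sigma_1=+$, and is undecided if $\sigma_1=-$.}

\proof If $\sigma_1=+$, then $f^*>a_0>a_n$. Let $\sigma_1=-$. As $a_0$ decreases to $|S|$, the price $a_n$ tends to zero and $f^*$ has a positive limit. This gives a rise. For a fall, take $A_k=\sigma_k\delta^{k-1}$. As $\delta\to0$, we have $(n+1)A_1E_2\to-(n+1)$ and $S\to-n$. So $f^*<a_n$ for large $a_0$. \qed

For example, the prices $100,50,10$ form a balanced bear market, for which Ref.~[1] announces a decline. But $A_1=-55$ and $A_2=5$, so $f(\tau)\geq100e^{-1.65}>19$ for every $\tau\geq0$.

\section{Yo--Yo Markets}

Now the increments take both signs.

\subsection{Short Histories ($n\leq3$)}

\stat{Theorem 4}{\it For $n=2$, the yo--yo type $(\sigma;\varepsilon)=({+}{-};{+}{-})$ is a boom type and $({-}{+};{-}{+})$ is undecided. For $n=3$, the decisive yo--yo types are those in the table, and the other ten are undecided.}
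$$
\begin{array}{c|c|c}
\sigma&\varepsilon&\text{forecast}\\ \hline
{+}{+}{-}\ \text{ or }\ {+}{-}{+}&{+}{+}{-}\ \text{ or }\ {+}{-}{-}&\text{boom}\\
{+}{-}{-}\ \text{ or }\ {-}{+}{-}&{+}{-}{-}&\text{boom}\\
{-}{-}{+}\ \text{ or }\ {-}{+}{+}&{-}{+}{+}&\text{crash}
\end{array}
$$
Together with Theorems 2 and 3, this gives $10$ boom types and $5$ crash types among the $32$ four--point types.

\proof The cases $\sigma={+}{-}$ and $\sigma={+}{+}{-}$ are covered by Section 3.2. In the type $({-}{+};{-}{+})$ the forecast falls if $a_2>a_0$. For the prices $100,1,2$, however, $x_1=-4.47$ and $x_2<-1$. Hence $\tau^*<0.6$ and $f^*>6$, contrary to the verdict of Ref.~[1].

Let $n=3$. Then
$$
6A_1=11X_1-7X_2+2X_3,\quad 2A_2=-2X_1+3X_2-X_3,\quad 6A_3=X_1-2X_2+X_3,
$$
and $S=3X_2+6A_3$. With Eq.~(2), the last identity settles $({+}{-}{-};{+}{-}{-})$ and both crash types.

For $({-}{+}{-};{+}{-}{-})$, scale the trends to $(-1,u,-v)$. The conditions $X_1>0>X_2$ give $1+v<u<(1+7v)/3$. So $v>1/2$, $u>3/2$, and $S<-3$. Also $x_3>-4$, whence $\tau^*>1/4$. Thus $f^*-a_0>-4e^{-3/2}>S$.

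For $\sigma={+}{-}{+}$ with $X_3<0$, scale the trends to $(1,-u,su)$. Then $19su<5u-1$, so $x_3=-4s>-4/3$ and $\tau^*>1/2$. Therefore $\tau^*=e^{-4s\tau^*}<1/(1+2s)$, and $f^*-a_0>4e^{-y}$ with $y=4u/(1+2s)$. Moreover,
$$
S=3-9u(1-3s)<3-1.6y\quad(s\leq\tfrac17),\qquad
S<\frac{30-36u}{19}<1.6-0.6y\quad(s\geq\tfrac17).
$$
Both bounds lie below $4e^{-y}$, by the tangent inequality $4e^{-y}\geq c[1+\ln(4/c)]-cy$.

For the ten remaining types we use the continuity of $f^*$ where all $A_k\neq0$ and $x_3\neq1/e$. We write $X=(X_1,X_2,X_3)$.

(i) The types $\sigma={+}{-}{+}$, $\varepsilon={+}{-}{+},\,{-}{+}{+},\,{-}{-}{+}$ adjoin $X=(0,0,1)$. There $4A_1E_2<\frac43e^{-3}<S$. Large $a_0$ gives a fall and small $a_0$ a rise.

(ii) The same choices of $a_0$ work for $({+}{-}{-};{+}{+}{-})$ with the trends $(1,-0.15,-0.0135)$, for which $4E_2<4e^{-1.2}<S=1.2855$.

(iii) The types $\sigma={-}{+}{-}$, $\varepsilon={-}{-}{+},\,{-}{+}{+}$ adjoin $X=(-1,0,0)$, where small $a_3$ gives a rise. They are the mirror images of the types for which we proved $4A_1E_2>S$, so large $a_0$ gives a fall.

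(iv) The types $\sigma={-}{+}{-}$, $\varepsilon={-}{+}{-},\,{+}{+}{-}$ adjoin $(0,0,-1)$ and $(0,1,0)$. The type $({-}{-}{+};{-}{-}{+})$ adjoins $(-1,-1,0)$ and $(-1,0,3)$. The type $({-}{+}{+};{-}{-}{+})$ adjoins $(-5,-3,0)$ and $(-2,0,3)$. In each pair, the first vector gives a rise for small $a_3$. The second gives a fall, because $A_1<0<S$. \qed

\subsection{Long Histories ($n\to\infty$)}

From now on $n$ exceeds a sufficiently large absolute constant. All $O$ and $o$ estimates are uniform in the type and the data. Put $h=\ln n$ and $W=\{j:\varepsilon_j\neq\varepsilon_{j+1}\}$. A type is {\it regular} if it satisfies two conditions.

\smallskip
(R1) For every integer interval $I\subset[1,n-1]$, both $|W\cap I|$ and the number of $k\in I$ with $\sigma_k\neq\sigma_{k+1}$ differ from $|I|/2$ by at most $h\sqrt{|I|}$.

(R2) Any $\lceil h^3\rceil$ consecutive entries of $\varepsilon$ include three consecutive minus signs.

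\smallskip
For a pair $(\sigma,\varepsilon)$ chosen uniformly from all $4^n$, the sign changes are independent fair bits. By Hoeffding's inequality [11], a sum of $N$ such bits deviates from $N/2$ by more than $h\sqrt N$ with probability at most $2e^{-2h^2}$. So the number of irregular types is at most
\begin{equation}
4^n\left[2n^2e^{-2h^2}+n(7/8)^{h^3/3-1}\right]\leq4^ne^{-h^2}.
\end{equation}

Fix a regular type. By (R1), $\ell$ and $L$ are at most $4h^2+1$. We say that $Z\subset\{1,\ldots,n\}$ is {\it close to} $W$ if $|Z\cap I|$ and $|W\cap I|$ differ by at most $L$ for every interval $I$.

The next two lemmas show that, on an edge with such a $Z$, the last nonzero increment outweighs the whole preceding history.

\stat{Lemma 2}{\it Let $Z$ be close to $W$, and let $P(t)=\prod_{j\in Z}(t-\zeta_j)$, where $\zeta_j\in(0,n)$ and $|\zeta_j-j|<1$. Let $T\in[n-n^{1/10},n]$ be at distance at least $1/3$ from all roots. Then, for $0\leq t<T$,}
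\begin{align}
|P(t)|&\leq n^{-(T-t)/20}\,|P(T)|\qquad\text{if }T-t\leq n^{2/3},\\
|P(t)|&\leq\exp\left[n^{3/5}-\tfrac12\min(t,n-t)\right]|P(T)| .
\end{align}

\proof A subinterval of $[0,n]$ of length $y$ contains $y/2+O(h^2(1+\sqrt y))$ roots, and never more than $y+3$. Thus the $i$th root on either side of $T$ is at distance at least $\max(1/3,i-3)\geq i/12$ from $T$.

We may assume $P(t)\neq0$. Put $d=T-t$ and split the sum
$$
\ln\left|\frac{P(T)}{P(t)}\right|=\sum_\zeta\ln\frac{|T-\zeta|}{|t-\zeta|}
$$
into three parts.

A root $\zeta<t$ contributes at least $d/(T-\zeta)>0$. If $d\leq n^{2/3}$, partial summation shows that the roots with $T-\zeta>n^{2/3}$ already give $d\,[h/6+o(1)]$.

If $N$ roots lie between $t$ and $T$, they give at least $\ln[N!/(12d)^N]\geq-12d$.

A root $\zeta>T$ contributes at least $-d/(\zeta-T)$. There are at most $n^{1/10}+3$ such roots, so they give at least $-d\,[h/10+O(1)]$.

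Since $1/6-1/10>1/20$, this proves (7).

For (8), put $\varphi_t(\zeta)=\ln\max(|t-\zeta|,1/3)$. Its modulus and total variation on $[0,n]$ are $O(h)$. Partial summation gives
$$
\sum_\zeta\varphi_t(\zeta)=\tfrac12[U(t)-n]+O(h^3\sqrt n),\qquad U(t)=t\ln t+(n-t)\ln(n-t).
$$
This sum is at least $\ln|P(t)|$, with equality at $t=T$. Finally, $U(T)=nh-O(n^{1/10}h)$, and $nh-U(t)\geq\min(t,n-t)$ by concavity. \qed

\stat{Lemma 3}{\it Take an edge of a regular type, with $Z$ close to $W$. Let $J$ be the largest index in $[1,n]$ outside $Z$. Then}
\begin{equation}
\sum_{j<J}|X_j|=o(|X_J|),\qquad\max_{0\leq t\leq n^{2/3}}|p'(t)|\leq e^{-n/40}|X_J| .
\end{equation}

\proof Let $K=\{k_0<\cdots<k_m\}$ and $\lambda_i=k_i-1-i$. Put $y_0=t$, and let $y_1<\cdots<y_m$ be the positive roots of $p'$. Up to a constant factor, $p'(t)=\det(y_j^{k_i-1})$, since Descartes' rule permits only one such polynomial with these roots. Hence
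$$
p'(t)=cP(t)R(t),\qquad R(t)=s_\lambda(y_0,\ldots,y_m),
$$
where $s_\lambda$ is the Schur polynomial with parts $\lambda_0\leq\cdots\leq\lambda_m$. It is symmetric and has nonnegative coefficients. In each of its monomials, any $q+1$ exponents add up to at least $\lambda_0+\cdots+\lambda_q$ [12]. (For another use of Schur polynomials in a problem on coefficient signs, see Ref.~[13].)

Put $w_i=y_i\,\partial\ln s_\lambda/\partial y_i$. Pairing each monomial with its image under $y_i\leftrightarrow y_j$ shows that $y_i\leq y_j$ implies $w_i\leq w_j$. For $t\geq n/4$, at least $q=\lceil n/9\rceil$ roots lie below $t$. Therefore
$$
\frac{tR'(t)}{R(t)}=w_0\geq\frac{w_0+\cdots+w_q}{q+1}\geq\frac{\lambda_0+\cdots+\lambda_q}{q+1}.
$$
Since $\sigma$ alternates along $K$, (R1) gives $i\leq k_i/2+h\sqrt n$. So $\lambda_i\geq i-2h\sqrt n-1$, and $w_0\geq n/20$. Thus $R$ is nondecreasing for $t\geq0$, and $R(n/2)\geq2^{n/20}R(n/4)$.

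All indices above $J$ belong to $Z$, so $n-J=O(h^2)$. The interval $(J-1,J)$ contains no root of $p'$. Let $T$ minimize $|p'|$ on its closed middle third. Then $|X_J|\geq|p'(T)|/3$. By Lemma 2, for $t\leq J-1$,
$$
\left|\frac{p'(t)}{p'(T)}\right|\leq
\begin{cases}
n^{-(T-t)/20},&T-t\leq n^{2/3},\\
\exp(n^{3/5}-n^{2/3}/2),&n^{2/3}\leq t\leq T-n^{2/3},\\
2^{-n/20}\exp(n^{3/5}),&0\leq t\leq n^{2/3}.
\end{cases}
$$
Integration over $[0,J-1]$ gives the first assertion, and the last line gives the second. \qed

\section{Bubble Burst}

A type with $L\geq r+2$ is called a {\it super} type if $\sigma_1=\sigma_2=\varepsilon_n$, and a {\it bubble} type otherwise. For $n=2$, the super types are the super--bull and super--bear markets of Ref.~[1], and the bubble types are its bull--turned--to--bear and bear--turned--to--bull markets.

\stat{Theorem 5}{\it For all sufficiently large $n$, a regular type is decisive if and only if it is a bubble type. More precisely:

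{\rm(a)} For all data of a regular bubble type and all $\tau\geq0$,
\begin{equation}
\varepsilon_n\,[a_n-f(\tau)]\geq(1-o(1))\,|a_n-a_{n-L}| .
\end{equation}
So a final rise leads to a crash forecast, and a final decline to a boom forecast.

{\rm(b)} Every other regular type contains data with $f(\tau)>a_n$ for all $\tau\in[0,e]$, and data with $f(\tau)<a_n$ for all $\tau\in[0,e]$.

{\rm(c)} The number of decisive types, regular or not, is
\begin{equation}
D_n=\frac{3n-1}{4n-2}\binom{2n}{n}+O\!\left(4^ne^{-\ln^2n}\right).
\end{equation}
Within the same error, half are boom types and half are crash types.}

\medskip
We first treat the two undecided classes, then the bubbles, and then count.

\subsection{Markets with Spare Reserve ($L\leq r+1$)}

By Eq.~(3), $\sigma$ has exactly $|W|+r+1$ runs from its first run of sign $\varepsilon_1$ onward. Given $Z$ with $|Z|\leq|W|+r$, let $K$ consist of the first indices of the first $|Z|+1$ of these runs. Normalize the corresponding vector by $\sgn A_{\min K}=\varepsilon_1$. Its nonzero trends have the signs prescribed by $\sigma$, and $K\cap[2,\ell]=\emptyset$.

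(i) Take $Z=W$. By Eq.~(4), the vector is an edge of $C$, with $J=n$. Recall that $A_1=p'(0)$. Lemma 3 gives $\sgn S=\varepsilon_n$ and $|S|>4(n+1)|A_1|$. Lemma 1 then provides data whose forecast reverses the last move. This step applies to every regular type.

(ii) Take
$$
Z=(W\setminus\{n-L\})\cup\{n-L+1,\ldots,n\}.
$$
This set is close to $W$, and $|Z|=|W|+L-1\leq|W|+r$. Equation (4) again shows that we have an edge. Now $J=n-L$, so $\sgn S=-\varepsilon_n$. Lemmas 3 and 1 provide data whose forecast continues the last move.

\subsection{Super Markets ($L\geq r+2$, $\sigma_1=\sigma_2=\varepsilon_n$)}

A reversal is possible by step (i) above. In the set $K$ of that step, replace the index $1$, if present, by $2$. This gives an edge with $A_1=0$. Near it lies a point of $C$ where $A_1$ is the only vanishing form. Fix such a point, and an $a_0$ that makes all its prices positive.

Now let $A_1$ tend to zero with sign $\sigma_1$. Then $x_2$ is a positive constant times $1/|A_1|$, while $E_3$ is bounded below by a positive constant for $\tau\in[0,e]$. So $x_1E_2\to\sigma_1\infty$. The forecast tends to infinity if $\varepsilon_n=+$, and to zero if $\varepsilon_n=-$. In both cases it continues the last move. This completes the proof of (b).

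\subsection{Bubble Markets ($L\geq r+2$, not $\sigma_1=\sigma_2=\varepsilon_n$)}

Here we must control the whole cone. We first show that the reserve is too small to cancel the last run.

\stat{Lemma 4}{\it If $L\geq r+2$, then every edge has $J>n-L$ and $Z$ close to $W$.}

\proof Let $\eta=\sgn A_{\min K}$, and put
$$
v(j)=V(\eta,\varepsilon_1,\ldots,\varepsilon_j),\qquad\Delta(j)=|Z\cap[1,j]|-v(j).
$$
Regard $0$ as an index outside $Z$, with $\Delta(0)=0$. Let $i<j$ be successive indices outside $Z$. By Eq.~(4), $v(j)-v(i)$ has the parity of $j-i-1$. It is at most $j-i$, hence at most $j-i-1$. So $\Delta$ is nondecreasing along the indices outside $Z$. Also, $\Delta(j)\geq\Delta(j-1)$ for $j\in Z$, and $\Delta(j)\geq\Delta(j-1)-1$ always.

Let $\chi=1$ if $\eta\neq\sigma_1$, and $\chi=0$ otherwise. The alternation along $K$ and Eq.~(3) give
$$
|Z|+\chi\leq V(\sigma)\leq r+\chi+v(n).
$$
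Thus $\Delta(n)\leq r$, and consequently $0\leq\Delta(j)\leq r+1$ for all $j$. For $I=(i,j]$, the number $v(j)-v(i)$ differs from $|W\cap I|$ by at most one. So $|Z\cap I|$ differs from $|W\cap I|$ by at most $r+2\leq L$.

If $J\leq n-L$, each of the last $L-1$ steps raises $\Delta$ by one. Then $\Delta(n)\geq L-1>r$, a contradiction. \qed

By Lemma 4, the estimates (9) hold on every edge. On each edge, $|X_J|$ is at most
$$
G=\sum_{j>n-L}|X_j|=|a_n-a_{n-L}| .
$$
All $|X_j|$ are linear on $C$. Adding over edges, we find for all data of the type
\begin{equation}
\varepsilon_nS=(1+o(1))\,G,\qquad\max_{0\leq t\leq n^{2/3}}|p'(t)|\leq e^{-n/40}G .
\end{equation}

If $\sigma_1=-\varepsilon_n$, then $\varepsilon_n(a_0-f)>0$, and (10) follows from (12). Otherwise $\sigma_2=-\sigma_1$, so $E_2\leq1$. Provided that $|x_1|\leq1$, we obtain
$$
|f-a_0|\leq2(n+1)|A_1|=o(G),
$$
and (10) follows again. The proviso is a consequence of the positivity of prices.

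\stat{Lemma 5}{\it For all data of a regular type with $L\geq r+2$, we have $a_0\geq(n+1)|A_1|$.}

\proof We look for a price drop that outweighs all earlier increments. Choose $\xi_j\in(j-1,j)$ with $p'(\xi_j)=X_j$. For each $j\in W$, choose a root $\zeta_j\in(\xi_j,\xi_{j+1})$ of $p'$. Write
$$
p'=PR,\qquad P(t)=\prod_{j\in W}(t-\zeta_j),\qquad R(t)=\sum_iR_it^i,\qquad R^\sharp(t)=\sum_i|R_i|t^i .
$$
By Descartes' rule, the coefficients of $R$ have at most $\rho=r+1\leq4h^2$ sign changes.

{\it Step 1: a lower bound for $R$.} We use a discrete version of Laguerre's device for removing sign changes. Put $q=e^{1/n}$. For each sign change, choose a half--integer $\mu\in(0,n)$ between the two exponents involved, and apply the operator $R(t)\mapsto R(qt)-q^\mu R(t)$. It multiplies $R_i$ by $q^i-q^\mu$, whose modulus is at least $1/(2n)$. After all these operations the coefficients have one sign. Since $q^\mu\leq e$, and $q^\rho t\leq t+2\rho$ for $t\leq n$,
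\begin{equation}
R^\sharp(t)\leq n^{2\rho}\max_{[t,t+2\rho]}|R|\qquad(0<t\leq n).
\end{equation}

Unless $R$ is constant, $R$ and $R'$ together have at most $2\rho$ positive roots. So $[n-n^{1/10},n]$ contains an open interval of length at least $n^{1/10}/(2\rho+1)$ on which $|R|$ is positive and monotonic. Remove a length $2\rho$ from each end, and call the rest $I_0$. Its length exceeds $n^{1/11}$.

For $T\in I_0$, apply (13) at $t=T$ if $|R|$ decreases, and at $t=T-2\rho$ otherwise. Using $R^\sharp(T)\leq(T/t)^nR^\sharp(t)$, we get
\begin{equation}
\max_{[0,T]}|R|\leq R^\sharp(T)\leq n^{3\rho}|R(T)|\qquad(T\in I_0).
\end{equation}

{\it Step 2: choice of the drop.} Cut $I_0$ into blocks of length $3h^3$. There are more than $3\rho\log_2n$ complete blocks. By (14) and monotonicity, in one of them $|R(t)|\leq2|R(T)|$ whenever $t\leq T$. By (R2), the right half of this block contains an interval $(j-1,j)$ with $\varepsilon_{j-1}=\varepsilon_j=\varepsilon_{j+1}=-$. Neither $P$ nor $R$ vanishes there. Let $T$ minimize $|p'|$ on its closed middle third. Then $|X_j|\geq|p'(T)|/3$.

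{\it Step 3: the earlier increments.} By Lemma 2, the choice of the block, and (14),
$$
\left|\frac{p'(t)}{p'(T)}\right|\leq
\begin{cases}
2n^{-(T-t)/20},&0<T-t\leq h^3,\\
n^{3\rho-(T-t)/20}\leq n^{-(T-t)/40},&h^3\leq T-t\leq n^{2/3},\\
n^{3\rho}\exp(n^{3/5}-n^{2/3}/2),&n^{2/3}\leq t\leq T-n^{2/3}.
\end{cases}
$$
For $t\leq n^{2/3}$ we use (12), so we need to bound $G$. If $n-L\leq u\leq n$, then
$$
\left|\frac{P(u)}{P(T)}\right|\leq\exp\Big(n^{1/10}\sum_\zeta\frac1{|T-\zeta|}\Big)=e^{O(n^{1/10}h)},\qquad
|R(u)|\leq(n/T)^nn^{3\rho}|R(T)| .
$$
Hence $G\leq e^{\sqrt n}|p'(T)|$, and $|p'(t)|\leq e^{\sqrt n-n/40}|p'(T)|$ for $0\leq t\leq n^{2/3}$. Integrating these bounds gives
$$
\sum_{i<j}|X_i|+(n+1)|A_1|=o(|X_j|).
$$
Since $X_j<0$ and $a_j>0$, we conclude that $a_0>|X_j|-\sum_{i<j}|X_i|\geq(n+1)|A_1|$. \qed

This proves (a).

\subsection{Number of Crisis Types}

A type is specified by $\sigma_1$, by the changes at the $n-1$ positions of $\sigma$, and by the changes at the $n$ positions of $(\sigma_1,\varepsilon_1,\ldots,\varepsilon_n)$. The condition $L\geq r+2$ means that $r\leq n-2$ and that the last $r+1$ positions of the second sequence carry no change. The number of such types is
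$$
2\sum_{r=0}^{n-2}\sum_s\binom{n-1}{s+r}\binom{n-r-1}{s}=2\sum_{r=0}^{n-2}\binom{2n-r-2}{n-1}=\binom{2n}{n}-2 .
$$
In a super type, the first position of $\sigma$ carries no change and $s$ is even. For a given $r$, their number is
$$
2\sum_{s\ {\rm even}}\binom{n-2}{s+r}\binom{n-r-1}{s}=\binom{2n-r-3}{n-1}\pm c_r ,
$$
where $c_r$ is the coefficient of $z^{n-1}$ in $(1+z)^{n-2}(1-z)^{n-r-1}$. On the unit circle $|1-z^2|\leq2$, so $|c_r|\leq2^{n-1}$. Summing over $r$ gives $\binom{2n-2}{n}+O(n2^n)$ super types. The number of bubble types is therefore
$$
\binom{2n}{n}-\binom{2n-2}{n}+O(n2^n)=\frac{3n-1}{4n-2}\binom{2n}{n}+O(n2^n).
$$
Together with (a), (b), and (6), this proves (11). Reversing all signs preserves the set of bubble types and changes $\varepsilon_n$. This gives the equal division into booms and crashes. \qed

\section{Conclusion}

The eight three--point markets are the first members of a family of $2^{2n-1}$ types. For long histories, the question whether a regular type forces a crisis forecast is answered by comparing the length of the last run with the reserve, and by inspecting the first two trends. The only decisive regular types are the bubbles. By Eq.~(11), the decisive types form a fraction asymptotic to $3/(2\sqrt{\pi n})$ of all types. So, as the history grows, the signs alone settle the forecast for an ever smaller share of types.

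The theorems describe what the self--similar scheme predicts. They make no claim about its accuracy on real markets, and a fraction of types is a count, not a probability of occurrence. The threshold for $n$ that our proof of Theorem 5 yields is very large. Some threshold or exceptional set is unavoidable, as Theorems 2 and 4 show. The yo--yo types with $n\geq4$ that are irregular, or lie below the threshold, are not fully classified here.

\end{document}
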